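# The Turán density of hypergraphs with independent neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Mantel's theorem, a large graph whose neighborhoods are independent has edge density at most $1/2+o(1)$. Let $\rho_k$ be the corresponding limit for $k$-uniform hypergraphs. Its value is known for $k\le 4$, and Bohman, Frieze, Mubayi and Pikhurko proved that $\rho_k=1-2\log k/k+\Theta(\log\log k/k)$.

We determine $\rho_k$ up to an error that is exponentially small in $k$, by showing that their construction is optimal to this precision. In particular, $\rho_k=1-(2\log k-\log\log k+1-\log2+o(1))/k$. We also find the Turán density of the $k$-uniform book asymptotically, for every number of pages.

**Keywords:** Turán density, independent neighborhoods, hypergraph books, stability

## 1 Introduction

A **$k$-graph** $\mathcal H$ is a family of $k$-subsets, called edges, of a finite vertex set $V$. The **neighborhood** of a $(k-1)$-set $T$ is $N(T)=\{v: T\cup\{v\}\in\mathcal H\}$. A vertex set is **independent** if it contains no edge. For a $k$-graph $F$, let $\mathrm{ex}(n,F)$ be the largest number of edges in an $n$-vertex $k$-graph with no copy of $F$. The **Turán density** of $F$ is $\pi(F)=\lim_{n\to\infty}\mathrm{ex}(n,F)/\binom nk$. The Erdős–Stone–Simonovits theorem gives this number for every graph, but few values are known when $k\ge3$ (see the survey [Kee11]).

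One of the most direct extensions of Mantel's problem to hypergraphs asks how dense a $k$-graph can be if all its neighborhoods are independent. For $2\le s\le k$, the **book** $B_{k,s}$ consists of $s$ edges $T\cup\{v_1\},\dots,T\cup\{v_s\}$, together with an edge that contains $v_1,\dots,v_s$ and is disjoint from $T$. A $k$-graph has independent neighborhoods exactly when it has no copy of $B_{k,k}$. We write $\rho_k=\pi(B_{k,k})$.

Mantel's theorem gives $\rho_2=1/2$. Füredi–Pikhurko–Simonovits [FPS03] proved $\rho_3=4/9$, as conjectured by Mubayi–Rödl [MR02]. Füredi–Mubayi–Pikhurko [FMP08] proved $\rho_4=1/2$ and conjectured that a two-part parity construction is optimal for all $k$. Bohman–Frieze–Mubayi–Pikhurko [BFMP10] disproved this conjecture and showed that
$$\rho_k=1-\frac{2\log k}{k}+\Theta\Big(\frac{\log\log k}{k}\Big).$$
Their upper and lower bounds differ in the last term, and we know of no later improvement.

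Let $P(k,\ell)=\sum_{j=0}^{\ell}(-1)^j\binom \ell j(1-j/\ell)^k$ be the probability that a uniformly random map $[k]\to[\ell]$ is surjective. Put
$$\Phi(k,\ell)=\Big(1-\frac1\ell\Big)P(k,\ell)\qquad\text{and}\qquad \Phi_k=\max_{2\le \ell\le k}\Phi(k,\ell).$$

**Theorem 1.1.** *There is $c>0$ such that $\Phi_k\le\rho_k\le\Phi_k+e^{-ck}$ for all sufficiently large $k$.*

**Corollary 1.2.** *As $k\to\infty$,*
$$\rho_k=1-\frac{2\log k-\log\log k+1-\log 2+o(1)}{k}.$$

**Remark.** The lower bound comes from the construction in [BFMP10]. Split the vertices into $\ell$ nearly equal parts labeled by $\mathbb Z_\ell$, and take all $k$-sets that meet every part. Delete those whose labels sum to $a$, choosing $a$ so that at most a $1/\ell$ fraction is deleted. Every neighborhood now misses a part, while every edge meets all parts, so the neighborhoods are independent. Hence $\rho_k\ge\Phi(k,\ell)$.

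Books with fewer pages have also been studied. The book $B_{k,2}$ is the generalized triangle, for which Frankl–Füredi [FF89] obtained $\pi(B_{k,2})=(2/e+o(1))k^{-2}$. Füredi–Pikhurko–Simonovits [FPS06] proved $\pi(B_{4,3})=3/8$. Our second theorem covers every $s$. Let $\Pi_s(y)$ be the probability that a Poisson variable of mean $y$ is at most $s-1$.

**Theorem 1.3.** *As $k\to\infty$, uniformly for $2\le s\le k$,*
$$\pi(B_{k,s})=(1+o(1))\max_{0<t\le1}\ t\,\Pi_s(kt)^{1/t}.$$
*In particular, $\pi(B_{k,s})=(1+o(1))\big(\frac{s!}{e(s-1)}\big)^{1/(s-1)}k^{-s/(s-1)}$ for fixed $s$, and $\pi(B_{k,s})=(1+o(1))s/k$ if $s/\log k\to\infty$.*

As in [BFMP10], the upper bound in Theorem 1.1 exploits the fact that a $k$-set inside a neighborhood is not an edge. We use the stability method of Simonovits [Sim68]. In a degree-regular hypergraph, the complements of the neighborhoods cover all vertices equally often. A second moment argument shows that, near the extremal density, these complements cluster around disjoint sets. A weighted double count then shows that deviating from this partition gains nothing, up to an exponentially small error.

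Section 2 contains notation and preliminary estimates. Section 3 deduces Theorem 1.1 and Corollary 1.2 from two propositions, which are proved in Sections 4–6. Theorem 1.3 is proved in Section 7, and Section 8 lists some open problems.

## 2 Preliminaries

Logarithms are natural. Asymptotic notation refers to $k\to\infty$ and is uniform in all other objects. We write $\mathbb E[Y;\mathcal A]$ for $\mathbb E[Y\mathbf 1_{\mathcal A}]$.

### 2.1 Weighted hypergraphs

A **weighted $k$-graph** is a pair $(\mathcal H,\mu)$, where $\mu$ is a probability measure on $V$ that is positive at every vertex. The entries of a random tuple are drawn independently from $\mu$. Under $\mathbb P$ and $\mathbb E$, the letters $T$ and $U$ denote random $(k-1)$-tuples, and $S$ denotes a random $k$-tuple.

A $k$-tuple is an edge if its entries are distinct and form an edge. For a $(k-1)$-tuple $T$, let
$$N(T)=\{v:(T,v)\text{ is an edge}\},\qquad M(T)=V\setminus N(T),\qquad m(T)=\mu(M(T)).$$
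The neighborhoods are independent exactly when every edge meets every set $M(T)$.

The **density** of $(\mathcal H,\mu)$ is $\rho=\mathbb P(S\text{ is an edge})$. We call $(\mathcal H,\mu)$ **regular** if $\mathbb P(v\in N(T))=\rho$ for every $v\in V$. The next fact is the usual starting point of the Lagrangian method (see [Kee11]).

**Fact 2.1.** *Every $n$-vertex $k$-graph $\mathcal H$ has an induced subgraph with a regular weighting of density at least $k!|\mathcal H|/n^k$.*

Indeed, choose $\mu$ to maximize the density and restrict to its support. The partial derivatives of the density are then all equal, which is regularity.

### 2.2 Probability

**Fact 2.2.** *If $k$ balls fall independently into $\ell$ cells according to a common distribution, then all cells are occupied with probability at most $P(k,\ell)$.*

To see this, condition on the set of balls that land in two given cells. The chance that both cells are occupied is largest when they are equally likely. Repeated averaging leads to the uniform distribution.

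**Theorem 2.3 (Finner [Fin92]).** *Let $(Y_v)_{v\in V}$ be independent random variables, and let each event $\mathcal A_j$ be determined by $(Y_v)_{v\in A_j}$. If $\lambda_j>0$ and $\sum_{j:v\in A_j}\lambda_j\le1$ for every $v$, then $\mathbb P(\bigcap_j\mathcal A_j)\le\prod_j\mathbb P(\mathcal A_j)^{\lambda_j}$.*

### 2.3 Parameters

Let $f(t)=(1-t)^{k-1}$ and $g(t)=t+f(t)/t$. The function $g$ is strictly convex on $(0,1]$. Let $\theta$ be its minimizer, and put
$$x=k\theta,\qquad p=f(\theta),\qquad \kappa=\tfrac1{10}\log x,\qquad \eta=x^{-1/4}.$$

**Lemma 2.4.** *The following statements hold.*

1. *$x=2\log k-\log\log k-\log2+o(1)$, $\ kp=(1+o(1))\theta$, and $g(\theta)=(x+1+o(1))/k$.*
2. *If $t=\theta+O(1/k)$, then $f(t)=\Theta(p)$, $f''(t)=\Theta(k^2p)$, $(f(t)/t)'=O(1)$ and $g''(t)=\Theta(k)$. If $t=\theta+o(1/k)$, then $f(t)=(1+o(1))p$.*
3. *$1-\Phi_k\le g(\theta)-2p+o(k^{-2})$.*

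*Proof.* We have $g'(t)=1-f(t)\big(\frac{k-1}{t(1-t)}+\frac1{t^2}\big)$. For fixed $\alpha>0$ and $t=\alpha\log k/k$, this equals $1-k^{2-\alpha+o(1)}$. Hence $x=(2+o(1))\log k$, and $g'(\theta)=0$ gives $kp=(1+o(1))\theta$. Since $p=(1+o(1))e^{-x}$, we get $xe^x=(1+o(1))k^2$. This proves (1), and (2) follows by differentiation.

For (3), let $t=1/\lceil1/\theta\rceil$, so that $\theta-\theta^2\le t\le\theta$. The union bound gives
$$1-\Phi_k\le t+(1-t)^2f(t)/t=g(t)-2f(t)+tf(t)\le g(\theta)-2p+O(k\theta^4+\theta p).\qquad\square$$

## 3 Proofs of Theorem 1.1 and Corollary 1.2

Call a weighted $k$-graph **near-extremal** if it is regular, has independent neighborhoods, and has density $\rho\ge\Phi_k-k^{-2}$. We write $\varepsilon=1-\rho$, so that
$$\mathbb P(v\in M(T))=\varepsilon\quad\text{for every }v\in V.\tag{1}$$
A $(k-1)$-tuple $T$ is **small** if $m(T)\le\theta+\kappa/k$.

The first proposition shows that the sets $M(T)$ cluster around the parts of an approximate partition.

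**Proposition 3.1.** *Let $(\mathcal H,\mu)$ be near-extremal. Then $\varepsilon=(x+1+o(1))/k$ and $\mathbb P(T\text{ is not small})=O(1/k)$. Moreover, for some $\ell=(1+o(1))/\theta$, there are disjoint sets $V_1,\dots,V_\ell\subseteq V$ and a partition of the small tuples into classes $\mathcal C_1,\dots,\mathcal C_\ell$ such that, for every $i$:*

* *(a) $\mu(V_i)=\theta+O(\eta/k)$ and $\mathbb P(T\in\mathcal C_i)=(1+o(1))\theta$;*
* *(b) $\mu(V_i\setminus M(T))=O(\eta/k)$ for all $T\in\mathcal C_i$, and $\mathbb E[\mu(M(T)\setminus V_i)\mid T\in\mathcal C_i]=O(\eta/k)$;*
* *(c) $\mathbb P(v\in M(T)\mid T\in\mathcal C_i)$ is at least $\frac12-o(1)$ for $v\in V_i$, and at most $\frac12+o(1)$ for $v\notin V_i$.*

The second proposition turns this approximate structure into an almost exact bound.

**Proposition 3.2.** *There is $c>0$ such that, in the setting of Proposition 3.1, $\rho\le\Phi(k,\ell)+O(e^{-ck})$.*

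*Proof of Theorem 1.1 and Corollary 1.2.* We have already seen that $\rho_k\ge\Phi_k$. Let $0<\delta<k^{-2}$. By Fact 2.1, there is a near-extremal weighted $k$-graph with density $\rho\ge\rho_k-\delta$. Proposition 3.2 gives
$$\rho_k-\delta\le\rho\le\Phi_k+O(e^{-ck}).$$
Letting $\delta\to0$ and decreasing $c$ proves the theorem. The same inequalities show that $\rho_k=\rho+O(k^{-2})$, so the corollary follows from Proposition 3.1 and Lemma 2.4(1). $\square$

## 4 Proof of Proposition 3.1

When the tuple $T$ is clear, we write $M=M(T)$ and $m=m(T)$, and similarly $M',m'$ for $T'$. By Lemma 2.4,
$$\varepsilon\le g(\theta)-2p+O(k^{-2})\le\theta+2/k.\tag{2}$$
A $k$-tuple that misses $M(T)$ is not an edge, so $(1-m(T))^k\le\varepsilon$. It follows that $m(T)\ge\theta/3$ for every $T$.

Call a $(k-1)$-tuple $U$ **blocked** if it misses $M(T)$ for some small $T$. Every edge meets $M(T)$, so in this case $N(U)\subseteq M(T)$. In particular, blocked tuples are not small. Let $\beta=\mathbb P(T\text{ is blocked})$ and $u=\mathbb E[m\mid T\text{ is unblocked}]$. Then
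$$\varepsilon=\mathbb E\,m\ge(1-\beta)u+\beta(1-\theta-\kappa/k).\tag{3}$$
Consequently $\beta=o(1)$, $\ u\ge\theta/3$, and $u+\beta/2\le\varepsilon\le\theta+2/k$.

Define
$$\omega(v)=\mathbb P(T\text{ is unblocked},\,v\in M),\qquad q(v)=\mathbb P(T\text{ is blocked},\,v\notin M),$$
and let $\bar\omega=\int\omega\,d\mu=(1-\beta)u$. By (1), $\omega=\varepsilon-\beta+q$. Therefore
$$\omega\le\varepsilon\le4\bar\omega,\qquad\omega\le\bar\omega+q,\qquad q\le\beta,\qquad\textstyle\int q\,d\mu\le2\theta\beta.\tag{4}$$
Let $\nu$ be the measure on small tuples given by $\nu(\mathcal A)=\mathbb P(T\in\mathcal A)/\bar\omega$. For every $A\subseteq V$,
$$\int\mu(A\cap M)\,d\nu\le\frac1{\bar\omega}\int_A\omega\,d\mu\le\frac{\varepsilon}{\bar\omega}\,\mu(A).\tag{5}$$
We study the random variable $X=X(U)=\nu\{T:U\text{ misses }M(T)\}$. It vanishes unless $U$ is blocked, and $\mathbb EX=\int f(m)\,d\nu$.

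**Claim 4.1.** $\displaystyle\mathbb EX^2\le(\mathbb EX)^2+\int\frac{f(m)}{m\,\bar\omega}\Big(\int_M\omega\,d\mu\Big)d\nu.$

*Proof.* Let $T,T'$ be small with $m\le m'$, and put $z=\mu(M\cap M')\in[0,m]$. The tuple $U$ misses both sets with probability $f(m+m'-z)$. By convexity in $z$, this is at most $f(m)f(m')+zf(m')/m$. Since $tf(t)$ decreases for $t\ge1/k$,
$$\frac{f(m')}m\le\sqrt{\frac{f(m)f(m')}{mm'}}\le\frac12\Big(\frac{f(m)}m+\frac{f(m')}{m'}\Big).$$
Now integrate over $T$ and $T'$, and apply the first inequality in (5). $\square$

Let $L(t)=f(u)\big(1-\frac{(k-1)(t-u)}{1-u}\big)$ be the tangent to $f$ at $u$. For unblocked $T$, set
$$\psi(T)=\begin{cases}f(m)-L(m)&\text{if $T$ is small,}\\-L(m)&\text{otherwise.}\end{cases}$$
In the first case $\psi\ge0$ by convexity. In the second case $\psi\ge\kappa f(u)/2$, because $u\le\theta+2/k$. Put $\Psi=\mathbb E[\psi;T\text{ is unblocked}]/\bar\omega\ge0$. As $L$ is affine,
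$$\mathbb EX=f(u)/u+\Psi.\tag{6}$$

**Claim 4.2.** *We have $u=\theta+O(1/k)$, $\ \beta=O(1/k)$ and $\mathbb EX=O(1/k)$.*

*Proof.* Claim 4.1 and (4) give $\mathbb EX^2\le(\mathbb EX)^2+4\,\mathbb EX$. By Cauchy–Schwarz, $\beta\ge\mathbb EX/(\mathbb EX+4)$, and so $\mathbb EX\le5\beta$.

Let $\tau=k(\theta-u)\ge-2$. We have $k\beta\le2k(\varepsilon-u)\le2\tau+4$. If $\tau\ge0$, then (6) also gives $k\beta\ge kf(u)/(5u)\ge e^{\tau/2}/6$. Hence $\tau=O(1)$, and the claim follows. $\square$

In particular, $\bar\omega=\theta+O(1/k)$ and $\varepsilon/\bar\omega=1+O(1/x)$. Let $Z=\mathbb E[(1-X)^2;U\text{ is blocked}]$.

**Claim 4.3.** *We have $u=\theta+o(\eta/k)$, $\ \Psi+Z=O(\kappa p/x)$ and $\varepsilon=(x+1+o(1))/k$.*

*Proof.* Using $\omega\le\bar\omega+q$ in Claim 4.1, we get $\mathbb EX^2\le(\mathbb EX)^2+\mathbb EX+R$, where
$$R=\int\frac{f(m)}{m\,\bar\omega}\Big(\int_Mq\,d\mu\Big)d\nu.$$
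Tuples with $m\ge u-1/k$ have $f(m)/m=O(1/k)$. By (4) and (5), they contribute $O(1/(k\theta))\int q\,d\mu=O(k^{-2})$ to $R$.

For the other tuples, $w=(k-1)(u-m)/(1-u)$ is at least $0.9$. Thus $L(m)/f(m)\le(1+w)/(1+w+w^2/3)\le0.9$, which means $f(m)\le10\psi$. These tuples contribute at most $10\beta\Psi/\bar\omega=o(\Psi)$.

Since $X=0$ on unblocked tuples, $\beta=2\,\mathbb EX-\mathbb EX^2+Z$. Together with (6), this yields
$$\beta\ge f(u)/u+\Psi/2+Z-O(k^{-2}).$$
By (3) and Claim 4.2, $\varepsilon\ge u+(1-2\theta)\beta-O(\kappa/k^2)$. Hence
$$\varepsilon\ge g(u)-2\theta f(u)/u+(\Psi+Z)/3-O(\kappa/k^2).$$
By Lemma 2.4(2),
$$\begin{aligned}g(u)-2\theta f(u)/u&\ge g(\theta)-2p+\Omega(k(u-\theta)^2)-O(\theta|u-\theta|)\\&\ge g(\theta)-2p+\Omega(k(u-\theta)^2)-O(\theta^2/k).\end{aligned}$$
Comparing with (2), we obtain $\varepsilon=g(\theta)+o(1/k)$ and $k(u-\theta)^2+\Psi+Z=O(\kappa/k^2)$. The claim follows because $p=(1+o(1))x/k^2$. $\square$

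An unblocked tuple that is not small has $\psi=\Omega(\kappa p)$. Such tuples therefore have probability $O(\bar\omega/x)=O(1/k)$. With Claim 4.2, this gives $\mathbb P(T\text{ is not small})=O(1/k)$.

Call $T$ **typical** if $|m-\theta|\le\eta/k$. A small tuple that is not typical has $\psi=\Omega(\eta^2p)$, by Claim 4.3 and Lemma 2.4(2). Hence
$$\nu\{T:T\text{ is not typical}\}=O(\kappa x^{-1/2})=o(\eta/\kappa).\tag{7}$$
For small $T'$, let $\mathcal N(T')$ be the set of typical $T$ with $\mu(M\setminus M')<\eta/k$.

**Claim 4.4.** *Every small $T'$ satisfies $\nu(\mathcal N(T'))\ge1-o(1)$.*

*Proof.* The tuple $U$ misses $M'$ with probability $f(m')=\Omega(pe^{-\kappa})$, and it is then blocked. By Claim 4.3,
$$\mathbb E[(1-X)^2\mid U\text{ misses }M']=O(\kappa e^\kappa/x)=o(\eta^2).$$
Writing $d(T)=\mu(M\setminus M')$, we deduce
$$1-o(\eta)\le\mathbb E[X\mid U\text{ misses }M']\le\int f(d(T))\,d\nu.\tag{8}$$

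Put $j(T)=\mu(M\cap M')/(\theta-2\eta/k)$. We claim that every typical $T$ satisfies
$$f(d(T))\le(1-\eta/2)\,j(T)+f(m)+(\eta/2)\mathbf 1_{\mathcal N(T')}(T).$$
If $d(T)<\eta/k$, this holds because $j(T)\ge1$. Otherwise it follows from the convexity of $f$ on $[\eta/k,m]$ and the bound $f(\eta/k)\le1-\eta/2$.

By (5), $\int j\,d\nu\le1+O(\kappa/x)=1+o(\eta)$. Also $\int f(m)\,d\nu=O(1/k)$. Using (7), we see that the right side of (8) is at most $1-\eta/2+(\eta/2)\nu(\mathcal N(T'))+o(\eta)$. The claim follows. $\square$

If $T'$ is typical and $T\in\mathcal N(T')$, then $\mu(M\triangle M')\le4\eta/k$. Choose a maximal collection of typical tuples $T_1,\dots,T_\ell$ for which the sets $\mathcal N(T_i)$ are pairwise disjoint, and let $R_i=M(T_i)$.

Given a small $T'$, pick $T\in\mathcal N(T')$. By maximality, $\mathcal N(T)$ meets some $\mathcal N(T_i)$, and then $\mu(R_i\setminus M')\le9\eta/k$. We can therefore partition the small tuples into classes $\mathcal C_i\supseteq\mathcal N(T_i)$ such that
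$$\mu(R_i\setminus M(T))\le9\eta/k\quad\text{for all }T\in\mathcal C_i.\tag{9}$$
Claim 4.4 gives $\nu(\mathcal C_i)\ge1-o(1)$. Inequality (5) with $A=R_i$ gives $\nu(\mathcal C_i)\le1+o(1)$. Thus $\mathbb P(T\in\mathcal C_i)=(1+o(1))\theta$ and $\ell=(1+o(1))/\theta$.

For $T\in\mathcal C_i$, the measure of $M\triangle R_i$ is at most $20\eta/k$ if $T$ is typical, and at most $2\kappa/k$ otherwise. By (7),
$$\mathbb E[\mu(M\triangle R_i)\mid T\in\mathcal C_i]=O(\eta/k).\tag{10}$$
Finally, let
$$V_i=\{v:\mathbb P(T\in\mathcal C_i,\ v\in M(T))>\varepsilon/2\}.$$
These sets are disjoint by (1), and they satisfy (c) because $\varepsilon=(1+o(1))\theta$. Given $T\in\mathcal C_i$, each vertex of $V_i\triangle R_i$ lies in $M\triangle R_i$ with probability at least $1/3$. So (10) implies $\mu(V_i\triangle R_i)=O(\eta/k)$. Now (a) and (b) follow from (9) and (10). $\square$

## 5 Preparations for the proof of Proposition 3.2

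Let $V_1,\dots,V_\ell$ be as in Proposition 3.1, and let $V_0$ be the set of remaining vertices. Put $a_i=\mu(V_i)$, and note that $a_0=o(1)$. A tuple is **full** if it meets each of $V_1,\dots,V_\ell$. Let
$$W=\mathbb P(S\text{ is full})\qquad\text{and}\qquad Q=p\cdot\min\{\ell,ka_0\}.$$
Define $h:V\to\mathbb R$ by $h=h_i=1/(\ell a_i)$ on $V_i$ for $i\ge1$, and $h=0$ on $V_0$. Then $h_i=1+o(1)$, $\int_{V_i}h\,d\mu=1/\ell$ for $i\ge1$, and $\int h\,d\mu=1$.

The first lemma counts full $k$-tuples through their full subtuples. Its weights correct for unequal parts and for entries that are alone in their part.

**Lemma 5.1.** *There are an absolute constant $c>0$ and a function $y$ from the full $(k-1)$-tuples to $[0.9,1.1]$ with the following property. For every set $\mathcal D$ of $k$-tuples that is closed under permuting entries,*
$$\mathbb P(S\text{ is full},\,S\in\mathcal D)=\mathbb E\Big[y(T)\int_{\{v:(T,v)\in\mathcal D\}}h\,d\mu\ ;\ T\text{ is full}\Big]+O(e^{-ck}).$$

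The second lemma measures the cost of leaving vertices outside the parts.

**Lemma 5.2.** $W\le P(k,\ell)-Q/2$.

### 5.1 Proof of Lemma 5.1

Let $Y$ be a full tuple of any length, and let $Y-t$ be obtained by deleting its $t$-th entry $Y_t$. For a function $\phi$ on full tuples, define
$$(K\phi)(Y)=\frac1k\sum_{t:\ Y-t\text{ is full}}h(Y_t)\,\phi(Y-t).$$
By symmetry, the expectation in the lemma equals $\mathbb E[(Ky)(S);\,S\text{ is full},\,S\in\mathcal D]$. So it suffices to find $y$ for which $Ky$ is very close to $1$. We use a truncated Neumann series.

Suppose that $Y$ has $n_i$ entries in $V_i$, and let
$$G_Y(z)=\prod_{i=1}^\ell\Big((1+h_iz/k)^{n_i}-(h_iz/k)^{n_i}\Big).$$
This is the weighted generating function for the sets of entries whose deletion leaves $Y$ full. Hence $(K^j1)(Y)=j!\,[z^j]G_Y(z)$, and the binomial theorem gives
$$((I-K)^j1)(Y)=j!\,[z^j]\,e^zG_Y(-z).\tag{11}$$

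Let $\gamma=1/100$ and $J=\lfloor\gamma^2k/8\rfloor$. Call a full tuple of length $k-1$ or $k$ **good** if $n_0\le\gamma k/2$. Since $\ell=o(k)$, for a good tuple the number $w=\frac1k\sum_{i\ge1:\,n_i\ge2}n_ih_i$ satisfies $|1-w|\le\gamma$.

Let $|z|\le k/10$ and $\zeta=h_iz/k$, so that $|\zeta|\le2|z|/k\le1/5$. The $i$-th factor of $G_Y(-z)$ equals $1$ if $n_i=1$. If $n_i\ge2$, its modulus is at most
$$|1-\zeta|^{n_i}(1+2|\zeta|^2)\le|e^{-n_i\zeta}|\,e^{2n_i|\zeta|^2}.$$
For good $Y$ it follows that $|e^zG_Y(-z)|\le\exp(\gamma|z|+8|z|^2/k)$. Apply Cauchy's estimate to (11) on the circle $|z|=j/\gamma$. For $1\le j\le J$, this gives
$$|((I-K)^j1)(Y)|\le j!\,(\gamma/j)^je^{2j}\le(\gamma e^2)^j\le13^{-j}.$$

Set $y=\sum_{j=0}^{J-1}(I-K)^j1$ on good $(k-1)$-tuples, and $y=1$ on the other full $(k-1)$-tuples. Then $|y-1|\le1/12$. If $S$ is good, then so is every full $S-t$, and therefore
$$(Ky)(S)=1-((I-K)^J1)(S)=1+O(13^{-J}).$$
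The remaining full $k$-tuples satisfy $0\le Ky\le2$, and their total probability is at most $2^ka_0^{\gamma k/2}\le e^{-k}$. $\square$

### 5.2 Proof of Lemma 5.2

Let $b=a_0/\ell$. Throw $k$ balls into $\ell$ cells, where cell $i$ has an old part of probability $a_i$ and a new part of probability $b$. All old parts are occupied with probability $W$.

Let $\mathcal F_i$ be the event that the new part of cell $i$ is occupied and that the old part of cell $i$ is the only empty old part. These events are disjoint from one another and from the event that all old parts are occupied. Fact 2.2 thus gives $W+\sum_i\mathbb P(\mathcal F_i)\le P(k,\ell)$.

Put $\delta=1-(1-b)^k\ge(1-1/e)\min\{1,kb\}$. Since $1-(1-2b)^k\le2\delta$, the union bound yields
$$\mathbb P(\mathcal F_i)\ge\delta(1-a_i)^k-2\delta\sum_{j\ne i}(1-a_i-a_j)^k=(1-o(1))\,\delta p.$$
Summing over $i$ proves the lemma. $\square$

## 6 Proof of Proposition 3.2

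A random $(k-1)$-tuple fails to be full with probability $O(\ell p)=o(\theta)$. We may therefore delete all such tuples from the classes $\mathcal C_i$ without affecting (a)–(c). The classes now partition the full small tuples.

Let $\sigma(T)=\int_{M(T)}h\,d\mu-1/\ell$. Apply Lemma 5.1 to the set of all $k$-tuples and to the set of non-edges. This gives
$$\mathbb P(S\text{ is a full non-edge})=W/\ell+\mathbb E[y\sigma;T\text{ is full}]+O(e^{-ck}).$$
By Lemma 5.2,
$$\rho\le\Phi(k,\ell)-\frac Q3-\mathbb E[y\sigma;T\text{ is full}]+\mathbb P(S\text{ is a non-full edge})+O(e^{-ck}).\tag{12}$$

We introduce two quantities that measure how the sets $M(T)$ deviate from the parts. The first is the total excess
$$\Xi=\sum_{i=1}^\ell\mathbb E[\mu(M(T)\setminus V_i);T\in\mathcal C_i].$$
Write $\Xi=\Xi_0+\Xi_1$, where $\Xi_0$ is the contribution of the vertices in $V_0$. By (1), $\Xi_0\le\varepsilon a_0=O(kpa_0)$. By (b), $\Xi_0\le\Xi=O(1/k)=O(p\ell)$. Hence $\Xi_0=O(Q)$.

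For the second, call $T\in\mathcal C_i$ **tight** if $\mu(M(T)\setminus V_i)\le\sqrt\eta/k$. Let $F_i$ be the set of $v\in V_i$ such that $v\notin M(T_v)$ for some tight $T_v\in\mathcal C_i$, and fix one such $T_v$ for each $v\in F_i$. Put $F=\sum_i\mu(F_i)$.

**Claim 6.1.** $\mathbb P(S\text{ is a non-full edge})=o(\Xi)$.

*Proof.* Let $\phi_i(v)=\mathbb P(v\in M(T)\mid T\in\mathcal C_i)$ and $e_i=\int_{V\setminus V_i}\phi_i\,d\mu$. By (a) and (b), $\Xi=(1+o(1))\theta\sum_ie_i$ and $e_i=O(\eta/k)$.

Suppose that an edge $S$ misses $V_i$. It meets every set $M(T)$, so $\sum_t\phi_i(S_t)\ge1$. By (c), each term of this sum is at most $0.6$. Therefore $\sum_{t\ne t'}\phi_i(S_t)\phi_i(S_{t'})\ge0.4$. Markov's inequality now gives
$$\mathbb P(S\text{ is an edge missing }V_i)\le2.5\,k^2e_i^2(1-a_i)^{k-2}=O(k^2pe_i^2)=O(\eta\theta e_i).$$
Sum over $i$. $\square$

**Claim 6.2.** $\mathbb E[y\sigma;T\text{ is full and small}]\ge0.8\,\Xi_1-0.6\,\theta F-o(\Xi)$.

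*Proof.* For $T\in\mathcal C_i$ we have
$$\sigma(T)=\int_{M(T)\setminus V_i}h\,d\mu-\int_{V_i\setminus M(T)}h\,d\mu.$$
The first integrals contribute at least $0.8\,\Xi_1$ in total.

If $T$ is not tight, then (b) gives $\mu(V_i\setminus M(T))=O(\sqrt\eta)\,\mu(M(T)\setminus V_i)$. The second integrals of these tuples therefore cost $o(\Xi)$.

If $T$ is tight, then $V_i\setminus M(T)\subseteq F_i$. By (a) and (c), each $v\in F_i$ satisfies $\mathbb P(T\in\mathcal C_i,\,v\notin M(T))\le(\frac12+o(1))\theta$. Since $y\le1.1$ and $h\le1+o(1)$, the second integrals of the tight tuples cost at most $0.6\,\theta F$. $\square$

**Claim 6.3.** $\mathbb E[y\sigma;T\text{ is full and not small}]\ge0.8\,\theta F-o(Q)$.

*Proof.* Let $\mathcal E_i$ be the set of $(k-1)$-tuples $U$ such that

* $U$ has exactly one entry $v$ in $V_i$, and $v\in F_i$;
* $U$ misses $M(T_v)$;
* $U$ has at least two entries in $V_j$ for every $j\in[\ell]\setminus\{i\}$.

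The sets $\mathcal E_i$ are pairwise disjoint and consist of full tuples.

Fix $v\in F_i$ and its position in $U$. As $T_v$ is tight, the other $k-2$ entries avoid $V_i\cup M(T_v)$ with probability $(1+o(1))p$. Conditional on this, each other part $V_j$ has measure at least $\theta-o(1/k)$. The third condition thus fails with conditional probability $O(\ell xp)=o(1)$. Hence
$$\mathbb P(U\in\mathcal E_i)=(1+o(1))\,kp\,\mu(F_i)=(1+o(1))\,\theta\mu(F_i).$$
Each $U\in\mathcal E_i$ has $N(U)\subseteq M(T_v)$. It is therefore not small, and $\sigma(U)=1-o(1)$. These tuples contribute at least $0.8\,\theta F$.

Now let $T$ be any other full tuple that is not small. If $a_0\le\kappa/(2k)$, then $m(T)-a_0\ge\max_{i\ge1}a_i$ by (a), and so $\sigma(T)\ge0$. If $a_0>\kappa/(2k)$, then $Q\ge\kappa p/2$. In this case we use $\sigma\ge-1/\ell$ and $\mathbb P(T\text{ is not small})=O(1/k)$. The loss is $O(1/(k\ell))=O(p)=o(Q)$. $\square$

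Substitute the three claims into (12), and recall that $\Xi=\Xi_1+O(Q)$. We obtain
$$\rho\le\Phi(k,\ell)-\Big(\frac13-o(1)\Big)Q-(0.8-o(1))\,\Xi_1-0.2\,\theta F+O(e^{-ck}).$$
Since $Q$, $\Xi_1$ and $F$ are nonnegative, this proves Proposition 3.2. $\square$

## 7 Proof of Theorem 1.3

Write $\Pi=\Pi_s$ and $b=\max_{0<t\le1}t\,\Pi(kt)^{1/t}$. Taking $t=k^{-2}$ shows that $b\ge k^{-2}/2$. Let $k_\pm=k\pm k^{2/3}$. By Chernoff's bound, Poisson variables of means $k_-$ and $k_+$ are, respectively, smaller and larger than $k$ with probability at least $1-e^{-k^{1/4}}$.

### 7.1 The upper bound

Forbidding all homomorphic images of a $k$-graph does not change its Turán density (see [Kee11]). By Fact 2.1, it therefore suffices to bound the density $\rho>0$ of a regular weighted $k$-graph in which every edge has at most $s-1$ vertices in every neighborhood.

Let $\mathcal T$ be the set of $(k-1)$-tuples with nonempty neighborhood. For $T\in\mathcal T$, put $n_T=\mu(N(T))$ and $\lambda_T=\mu^{k-1}(\{T\})/\rho$. Regularity says that $\sum_{T:v\in N(T)}\lambda_T=1$ for all $v$. In particular, $\sum_T\lambda_Tn_T=1$.

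Call a tuple **sparse** if it has at most $s-1$ entries in every neighborhood. All members of $\mathcal T$ are sparse, and subtuples of sparse tuples are sparse. In a random tuple whose length is Poisson with mean $k_-$, the multiplicities of the vertices are independent Poisson variables. Theorem 2.3 then gives
$$\rho\sum_{T\in\mathcal T}\lambda_T\le\mathbb P(U\text{ is sparse})\le(1+o(1))\prod_{T\in\mathcal T}\Pi(k_-n_T)^{\lambda_T}.$$
The weighted AM–GM inequality gives $\sum_T\lambda_T\ge\prod_Tn_T^{-\lambda_Tn_T}$. Hence
$$\rho\le(1+o(1))\prod_{T\in\mathcal T}\Big(n_T\,\Pi(k_-n_T)^{1/n_T}\Big)^{\lambda_Tn_T}.$$
Put $\alpha=k_-/k$ and $t=\alpha n_T$. The expression in parentheses is at most
$$\alpha^{-1}\big(t\,\Pi(kt)^{1/t}\big)^\alpha\le\alpha^{-1}b^\alpha=(1+o(1))\,b.$$
Since the exponents sum to $1$, we conclude that $\rho\le(1+o(1))b$.

### 7.2 The lower bound

We use a variant of the label-sum construction from Section 1. Split the vertices into $\ell$ nearly equal parts labeled by $\mathbb Z_\ell$, and let $D\subseteq\mathbb Z_\ell$ have size $d$. Call a $k$-set **spread** if, for every translate of $D$, at most $s-1$ of its vertices have labels in that translate.

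As edges, take the spread $k$-sets whose label sum lies in one fixed translate of $D$. The labels occurring in any neighborhood lie in a translate of $D$, so there is no copy of $B_{k,s}$. Averaging over the fixed translate gives $\pi(B_{k,s})\ge\xi d/\ell$, where $\xi$ is the probability that $k$ independent uniform labels are spread.

Let $t$ attain the maximum $b$. Then $\Pi(kt)\ge\Pi(kt)^{1/t}\ge k^{-2}/2$.

**Case 1: $t\le k^{-1/10}$.** Take $d=1$ and $\ell=\lceil k_+/(kt)\rceil=(1+O(k^{-1/10}))/t$. Comparing with a Poisson number of labels of mean $k_+$, we get
$$\xi\ge\Pi(kt)^\ell-e^{-k^{1/4}}=(1-o(1))\,\Pi(kt)^{1/t}.$$
Thus $\xi/\ell\ge(1-o(1))b$.

**Case 2: $t>k^{-1/10}$.** Since $\Pi(kt)\ge k^{-2}/2$, Chernoff's bound gives $s\ge kt-k^{2/3}$. Take $\ell=\lceil k^{1/5}\rceil$ and $d=\lfloor\ell(t-2k^{-1/3})\rfloor$. Each translate of $D$ receives at most $s-k^{2/3}$ labels in expectation. Chernoff's bound and the union bound give $\xi=1-o(1)$. Thus $\xi d/\ell=(1-o(1))t\ge(1-o(1))b$.

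### 7.3 The two special cases

Let $s$ be fixed. The function $-\log\Pi(y)/y$ equals $(1+o(1))y^{s-1}/s!$ as $y\to0$, and it is bounded away from zero on every interval $[y_0,\infty)$ with $y_0>0$. Since $b\ge k^{-2}/2$, the maximizer satisfies $kt\to0$. Hence
$$b=(1+o(1))\max_{y>0}\frac yk\exp\Big(-\frac{ky^{s-1}}{s!}\Big)=(1+o(1))\Big(\frac{s!}{e(s-1)}\Big)^{1/(s-1)}k^{-s/(s-1)}.$$

Now let $s/\log k\to\infty$, and fix $\delta\in(0,1)$. By Chernoff's bound, $1-\Pi(kt)=o(t)$ at $t=(1-\delta)s/k$, while $\Pi(kt)<k^{-2}/2$ for $t\ge(1+\delta)s/k$. Hence $b=(1+o(1))s/k$. $\square$

## 8 Concluding remarks

Theorem 1.1 does not give $\rho_k$ exactly, and its proof applies only to large $k$. In particular, it says nothing about $\rho_5$ and $\rho_6$.

Some error term may be necessary. In the construction, one can delete the least frequent label sum and then adjust the sizes of the parts, and either step may produce a very small gain.

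**Problem 8.1.** Determine the order of $\rho_k-\Phi_k$. Is $\rho_k$, for all large $k$, the limiting density of a label-sum construction with suitably chosen part sizes?

For $s$ close to $k$, the density $\pi(B_{k,s})$ tends to $1$, and Theorem 1.3 gives little information about its distance from $1$.

**Problem 8.2.** For fixed $j\ge1$, determine $\pi(B_{k,k-j})$ up to an error that is exponentially small in $k$.
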